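\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\tilde f}
\newcommand{\e}{\tilde e}
\newcommand{\de}{\delta}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\GT}{\operatorname{GT}}
\newcommand{\sw}[1]{\mathsf{#1}}
\newcommand{\el}[1]{[\mathsf{#1}]}
\newcommand{\tr}[3]{(#1\,|\,#2\,|\,#3)}

\begin{document}
\title[Realization of type A crystals via polytopes]{Realization of all type A highest weight crystals via polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
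For every dominant weight of $\mathfrak{sl}_{n+1}$ we define Kashiwara operators and a promotion operator on the integral points of the Feigin--Fourier--Littelmann--Vinberg polytope by closed piecewise linear formulas, and we give an explicit isomorphism with the crystal of semistandard tableaux. For rectangular weights we recover Kus's model of the Kirillov--Reshetikhin crystals. We also determine all weights for which the polytope carries a crystal whose arrows have the simple shape found in the rectangular case. For $n\geq4$ no regular weight has this property.
\end{abstract}
\maketitle

\section{Introduction}
Let $V(\lambda)$ be the irreducible $\mathfrak{sl}_{n+1}$-module of highest weight $\lambda=\sum_k m_k\omega_k$, and let $B(\lambda)$ be its crystal \cite{Ka91}. The standard model of $B(\lambda)$ is the set of semistandard tableaux of shape $\lambda$ \cite{KN94}. Sch\"utzenberger's promotion operator acts on this set and shifts the colours of the arrows. When $\lambda=m\omega_i$ is rectangular, it produces the $0$-arrows of the Kirillov--Reshetikhin crystal $KR^{m,i}$ \cite{Sh02}.

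Feigin, Fourier and Littelmann \cite{FFL11} constructed a monomial basis of $V(\lambda)$ indexed by the set $P(\lambda)$ of integral points of a polytope. Kus \cite{Kus13} defined Kashiwara operators on $P(m\omega_i)$, proved that the result is $B(m\omega_i)$, and described promotion on it by an algorithm. He later showed that $\f_0$ simply lowers one coordinate \cite{Kus16}. A matrix model of $KR^{m,i}$ based on the RSK correspondence is due to Kwon \cite{Kw13}. Biswas and Habib \cite{BH25} computed the isomorphism between Kus's model and tableaux for $i\le2$ and $i\geq n-1$.

Much less is known for other weights. Ardila, Bliem and Salazar \cite{ABS11} gave a bijection between $P(\lambda)$ and Gelfand--Tsetlin patterns, but it does not preserve weights. Fang and Koshevoy \cite{FK21} wrote the polytope as a Minkowski sum of Lusztig polytopes, whose crystals are those of Kus, and used this to obtain crystal structures in type $A_2$. They conjectured that for a generic weight in type $A_n$ the crystal can be implemented on $P(\lambda)$ in $n!$ ways.

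In this paper we treat all dominant weights. We define a permutation $\pr$ of $P(\lambda)$ by a single formula (Section~\ref{sec3}), and we let $\f_0$ be the operator which lowers the coordinate of the highest root by one.

\vskip5pt\noindent{\bf Theorem A.} {\it For every dominant weight $\lambda$, the operators
$$\f_k=\pr^k\circ\f_0\circ\pr^{-k},\qquad 1\le k\le n,$$
make $P(\lambda)$ a crystal isomorphic to $B(\lambda)$. The isomorphism with the tableau model and its inverse are given by explicit piecewise linear formulas.}

\vskip5pt\noindent{\bf Theorem B.} {\it For every $\lambda$ this isomorphism identifies $\pr$ with Sch\"utzenberger's promotion operator. If $\lambda=m\omega_i$, then $\f_0,\dots,\f_n$ and $\pr$ are the operators of \cite{Kus13}, and $P(\lambda)\cong KR^{m,i}$.}
\vskip5pt

The map $\pr$ is piecewise linear antichain rowmotion on a marked poset. The idea of conjugating promotion into rowmotion is the recombination of Striker--Williams \cite{SW12} and Einstein--Propp \cite{EP21}. For rectangles, the rotation of the weight under $\pr$ is the rotation of the Stanley--Thomas word \cite{JR20}, and the relation between rowmotion and RSK was worked out by Johnson and Liu \cite{JL22}. We apply these ideas to the whole triangle of positive roots.

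Each arrow of Kus's crystal either raises the coordinate of a simple root or moves one unit between two neighbouring coordinates. The same holds for every arrow which $P(\lambda)$ inherits from one of its Minkowski summands. We call a crystal structure on $P(\lambda)$ \emph{elementary} if it is isomorphic to $B(\lambda)$ and all its arrows are of this kind. It is natural to ask for an elementary structure in Theorem~A. Our third result says exactly when there is one.

\vskip5pt\noindent{\bf Theorem C.} {\it The set $P(\lambda)$ carries an elementary crystal structure if and only if, up to the diagram automorphism $\omega_k\mapsto\omega_{n+1-k}$,
$$\lambda=a\omega_1+b\omega_j\quad(1\le j\le n)\qquad\text{or}\qquad\lambda=a\omega_1+\omega_j+\omega_n\quad(1<j<n)$$
with $a,b\geq0$.}
\vskip5pt

Thus a regular weight admits an elementary structure only if $n\le2$, or if $n=3$ and $m_2=\min(m_1,m_3)=1$. In particular the conjecture of Fang and Koshevoy, read as a statement about crystals whose arrows are inherited from the summands, fails in every rank $n\geq3$. We do not count the elementary structures in the cases where they exist.

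Section~\ref{section2} contains the definitions and the facts we quote. The promotion operator is constructed in Section~\ref{sec3}, and Theorems A and B are proved in Section~\ref{sec4}. The two directions of Theorem~C occupy Sections~\ref{sec5} and~\ref{sec6}.

\section{Notation and main definitions}\label{section2}
Put $N=n+1$. We identify $\lambda=\sum m_k\omega_k$ with the partition $\lambda_1\geq\dots\geq\lambda_N=0$, where $m_k=\lambda_k-\lambda_{k+1}$. Weights are vectors in $\Z^N$, with standard basis $\epsilon_1,\dots,\epsilon_N$, and $\alpha_k=\epsilon_k-\epsilon_{k+1}$. The lengths of the $k$-string above and below an element of a crystal are $\varepsilon_k$ and $\varphi_k$.

\subsection{The polytope \texorpdfstring{$P(\lambda)$}{P}}
Let $R=\{(p,q)\mid1\le p<q\le N\}$. We call $p$ the row and $q$ the column of $(p,q)$. The unit vectors of $\Z^R$ are $\de_{pq}$, and $\de_{pp}=0$. A \emph{path} is a sequence in $R$ with steps $(p,q)\to(p+1,q)$ or $(p,q)\to(p,q+1)$.

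\begin{defn}
$P(\lambda)$ is the set of all $x\in\Z_{\geq0}^R$ such that, for all $u<v$, the sum of $x$ along every path from $(u,u+1)$ to $(v-1,v)$ is at most $\lambda_u-\lambda_v$. We put $\wt(x)=\lambda-\sum x_{pq}(\epsilon_p-\epsilon_q)$.
\end{defn}

Note that $x_{pq}\le\lambda_p-\lambda_q$ and that $P(\lambda)+P(\mu)\subseteq P(\lambda+\mu)$. We write $x_{p,\geq q}=\sum_{t\geq q}x_{pt}$. Let $p^*=N+1-p$. The \emph{mirror image} of $x$ is given by $x^*_{pq}=x_{q^*p^*}$. It lies in $P(\lambda^*)$, where $\lambda^*=\sum m_k\omega_{N-k}$.

A point of $P(m\omega_i)$ vanishes outside the rectangle $p\le i<q$. The crystal of \cite[Section 3]{Kus13}, where $x_{p,q+1}$ is called $a_{p,q}$, is as follows. In each case $\f_kx=0$ if $\varphi_k(x)=0$.
\begin{itemize}
\item For $k<i$, $\varphi_k(x)=\max_{q>i}(x_{k+1,\geq q}-x_{k,\geq q+1})$, and $\f_k$ adds $\de_{kq}-\de_{k+1,q}$ for the largest $q$ attaining the maximum.
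\item For $k>i$, $\varphi_k(x)=\max_{p\le i}(\sum_{t\le p}x_{tk}-\sum_{t<p}x_{t,k+1})$, and $\f_k$ adds $\de_{p,k+1}-\de_{pk}$ for the smallest $p$ attaining the maximum. This is the mirror image of the first rule.
\item $\varphi_i(x)=m-\sum_{p<i}x_{p,i+1}-x_{i,\geq i+1}$, and $\f_i$ adds $\de_{i,i+1}$. This arrow exists exactly when $x+\de_{i,i+1}\in P(m\omega_i)$.
\end{itemize}
By \cite[Theorem A]{Kus13} this crystal is isomorphic to $B(m\omega_i)$.

\begin{defn}
A \emph{$k$-move} adds to a point one of the vectors
$$\de_{k,k+1},\qquad\de_{p,k+1}-\de_{pk}\ \ (p<k),\qquad\de_{kq}-\de_{k+1,q}\ \ (q>k+1).$$
An \emph{elementary structure} is a crystal graph on $P(\lambda)$ which is isomorphic to $B(\lambda)$ and in which every $k$-arrow is a $k$-move.
\end{defn}

A $k$-move lowers $\wt$ by $\alpha_k$, so $\wt$ is the weight function of every elementary structure. A $k$-move can raise entries only in row $k$ and column $k+1$, and it can lower entries only in row $k+1$ and column $k$. In particular $x_{1N}$ never decreases under moves, and it is constant under $k$-moves with $1<k<n$. The mirror image of a $k$-move is an $(N-k)$-move.

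\subsection{Tableaux and patterns}
Let $\GT(\lambda)$ be the set of integer arrays $g=(g_{pq})_{1\le p\le q\le N}$ with $g_{pp}=\lambda_p$ which decrease weakly along rows and down columns. We identify a semistandard tableau $T$ of shape $\lambda$, with entries at most $N$, with the array
$$T_{pq}=\#\{\text{entries}\le N-q+p\text{ in row }p\text{ of }T\}.$$
We call $N-q+p$ the \emph{level} of $(p,q)$. For $(p,q)\in R$ put
$$g^+_{pq}=\min(g_{p-1,q},g_{p,q-1}),\qquad g^-_{pq}=\max(g_{p+1,q},g_{p,q+1}),$$
where entries outside the array are omitted. Let $\partial$ be Sch\"utzenberger's promotion operator. We use the following standard facts.
\begin{enumerate}
\item[(T1)] The tableaux form the crystal $B(\lambda)$ \cite{KN94}. For $1\le h\le l$ let $\Gamma_h$ be the number of letters $l$ in rows $\geq h$ minus the number of letters $l+1$ in rows $>h$. Then $\varphi_l=\max_h\Gamma_h$, and $\f_l$ turns one $l$ into $l+1$ in the row with the largest $h$ attaining the maximum. Only an entry of level $l$ of the array changes.
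\item[(T2)] $\partial=t_1t_2\cdots t_n$, where the Bender--Knuth involution $t_l$ of $\GT(\lambda)$ replaces each entry $g_{pq}$ of level $l$ by $g^+_{pq}+g^-_{pq}-g_{pq}$ \cite{Ga80,KB95}.
\item[(T3)] $\partial$ sends the weight $(\mu_1,\dots,\mu_N)$ to $(\mu_N,\mu_1,\dots,\mu_n)$, and $\partial\f_l=\f_{l+1}\partial$ for $1\le l<n$. If $\lambda=m\omega_i$, then $\partial^N=\mathrm{id}$, and the $0$-arrows $\partial^{-1}\f_1\partial$ complete $B(\lambda)$ to $KR^{m,i}$ \cite{Sh02,BST10}.
\end{enumerate}

\section{The promotion operator}\label{sec3}
\subsection{Definition of \texorpdfstring{$\pr$}{pr}}
For $g\in\GT(\lambda)$ define points of $\Z^R_{\geq0}$ by
$$(\nabla g)_{pq}=g_{pq}-g^-_{pq},\qquad(\Delta g)_{pq}=g^+_{pq}-g_{pq}.$$
These are the transfer maps of \cite{St86,ABS11}. We recall why they are bijective.

\begin{lem}\label{transfer}
$\nabla$ and $\Delta$ are bijections $\GT(\lambda)\to P(\lambda)$. The entry $(\nabla^{-1}x)_{pq}$ is the maximum of $\lambda_v+\sum_{\beta\in\mathbf p}x_\beta$ over all $v$ and all paths $\mathbf p$ from $(p,q)$ to $(v-1,v)$.
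\end{lem}
\begin{proof}
For $x\in\Z_{\geq0}^R$ the recursion $g_{pq}=x_{pq}+g^-_{pq}$, $g_{pp}=\lambda_p$, has a unique solution, namely the stated maximum. It satisfies all inequalities of $\GT(\lambda)$ except possibly $g_{u,u+1}\le\lambda_u$, and these are the inequalities of $P(\lambda)$. The claim for $\Delta$ follows from $\nabla(g^*)=(\Delta g)^*$, where $g^*_{pq}=\lambda_1-g_{q^*p^*}$.
\end{proof}

\begin{defn}
We put $\pr=\Delta\circ\nabla^{-1}$. Thus, with $g=\nabla^{-1}x$ as in Lemma~\ref{transfer},
$$\pr(x)_{pq}=\min(g_{p-1,q},g_{p,q-1})-g_{pq}.$$
\end{defn}

The last identity in the preceding proof gives
\begin{equation}\label{mirror}\pr(x^*)=(\pr^{-1}x)^*.\end{equation}

\begin{lem}\label{rot}
Let $x=\nabla g$ and $x'=\pr(x)$. Then
\begin{equation}\label{tele}x'_{p+1,\geq q+1}=x_{p,\geq q}+g_{p+1,q}-g_{pq}\qquad(1\le p<q\le N).\end{equation}
Moreover, $\pr$ rotates the weight in the same way as $\partial$.
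\end{lem}
\begin{proof}
For $q\le n$ we have $g^-_{pq}+g^+_{p+1,q+1}=g_{p+1,q}+g_{p,q+1}$, and so
$$x'_{p+1,q+1}-x_{pq}=g_{p+1,q}+g_{p,q+1}-g_{pq}-g_{p+1,q+1}.$$
Summing along a row and using $x_{pN}=g_{pN}-g_{p+1,N}$ gives \eqref{tele}. In particular the sum of row $k+1$ of $x'$ minus the sum of row $k$ of $x$ is $\lambda_{k+1}-g_{k,k+1}$. Now sum along a column and use $x'_{1,k+1}=g_{1k}-g_{1,k+1}$. This shows that the sum of column $k+1$ of $x'$ minus the sum of column $k$ of $x$ is $\lambda_k-g_{k,k+1}$. Hence $\wt_{k+1}(x')=\wt_k(x)$ for $1\le k\le n$. The remaining coordinate is determined by the total sum.
\end{proof}

\subsection{Comparison with tableaux}
For $T\in\GT(\lambda)$ define
$$y(T)_{pq}=(\partial^{N-q}T)_{pq},\qquad\Psi(T)=\Delta\,y(T).$$

\begin{thm}\label{psi}
The array $y(T)$ lies in $\GT(\lambda)$, and
\begin{equation}\label{both}\Psi(T)=\nabla\,y(\partial T).\end{equation}
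The map $\Psi$ is a weight preserving bijection $\GT(\lambda)\to P(\lambda)$ with $\Psi\circ\partial=\pr\circ\Psi$. Its inverse is
$$\Psi^{-1}(x)_{pq}=(\Delta^{-1}\pr^{\,q-N}x)_{pq}.$$
\end{thm}
\begin{proof}
Write $T^u=\partial^uT$. In passing from $T^u$ to $T^{u+1}$, each level is changed after the level above it and before the level below it. Hence (T2) gives
$$T^{u+1}_{pq}+T^u_{pq}=\min(T^u_{p-1,q},T^{u+1}_{p,q-1})+\max(T^{u+1}_{p+1,q},T^u_{p,q+1}),$$
and $T^u_{pq}$ is at most the minimum on the right. Take $u=N-q$, and put $y=y(T)$ and $z=y(\partial T)$. We obtain
$$z_{pq}-z^-_{pq}=y^+_{pq}-y_{pq}\geq0.$$
Also $y_{p,p+1}\geq\lambda_{p+1}$, since $y_{p,p+1}$ is an entry of a pattern. Thus $y\in\GT(\lambda)$ and \eqref{both} holds. It follows that $\Psi(\partial T)=\Delta z=\pr\Psi(T)$.

If $x=\Psi(T)$, then $T_{pq}=y(\partial^{q-N}T)_{pq}=(\Delta^{-1}\pr^{\,q-N}x)_{pq}$. So $\Psi$ is injective, and it is bijective by Lemma~\ref{transfer}. Finally
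$$\wt_1(x)=\lambda_1-x_{1,\geq2}=y_{1N}=T_{1N}=\wt_1(T).$$
Applying this to all $\partial^uT$ and using Lemma~\ref{rot} gives $\wt(x)=\wt(T)$.
\end{proof}

\section{Crystal structure on \texorpdfstring{$P(\lambda)$}{P}}\label{sec4}
\subsection{The Kashiwara operators}
\begin{defn}
Let $\f_0x=x-\de_{1N}$ and $\e_0x=x+\de_{1N}$ when these points lie in $P(\lambda)$. Otherwise the result is $0$. For $1\le k\le n$ put
$$\f_k=\pr^k\f_0\pr^{-k},\qquad\e_k=\pr^k\e_0\pr^{-k}.$$
\end{defn}
In particular $\varphi_k(x)=(\pr^{-k}x)_{1N}$. The next theorem, together with Theorem~\ref{psi}, is Theorem~A.

\begin{thm}\label{iso}
The map $\Psi$ is an isomorphism of crystals $B(\lambda)\to P(\lambda)$. It also carries $\partial^{-1}\f_1\partial$ to $\f_0$.
\end{thm}
\begin{proof}
On tableaux we have $\f_k=\partial^k(\partial^{-1}\f_1\partial)\partial^{-k}$ by (T3). So it suffices to prove the last assertion. Let $x=\Psi(T)$ and $z=y(\partial T)$, so that $x=\nabla z$. By (T1),
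$$\varphi_1(\partial T)=(\partial T)_{1N}-(\partial T)_{2N}=z_{1N}-z_{2N}=x_{1N}.$$
Hence $T'=\partial^{-1}\f_1\partial T$ is nonzero exactly when $x_{1N}>0$. Assume this. For $1\le u\le n$ we have $\partial^uT'=\f_u\partial^uT$, so these two patterns agree with $\partial^uT$ outside level $u$. Now $z_{pq}=(\partial^uT)_{pq}$ with $u=N-q+1$, and $(p,q)$ has level $u$ only for $p=1$. Therefore $y(\partial T')$ and $z$ agree outside the first row, and so do $\Psi(T')$ and $x$. The first row of a point is determined by the other rows and the weight. Since $\wt(T')=\wt(T)+\epsilon_1-\epsilon_N$, we get $\Psi(T')=x-\de_{1N}$.
\end{proof}

\subsection{The rectangular case}
To the right of column $k+1$, the operator $\f_k$ follows Kus's rule for every $\lambda$. For $q\geq k+2$ put
$$\gamma^k_q(x)=x_{k+1,\geq q}-x_{k,\geq q+1}.$$

\begin{prop}\label{row}
We have $\gamma^k_q(x)\le\varphi_k(x)$ for all $q\geq k+2$. Suppose that $\f_kx\neq0$. If equality never holds, then $\f_kx-x$ vanishes in the columns $\geq k+2$. Otherwise it equals $\de_{kq}-\de_{k+1,q}$ in these columns, where $q$ is the largest index with equality.
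\end{prop}
\begin{proof}
Fix $q\geq k+2$ and let $x=\Psi(T)$. Put $u=N-q+1$, $S=\partial^uT$ and $l=u+k$, so that $l\le n$. By \eqref{both}, the pattern $\nabla^{-1}\pr^tx$ agrees with $S$ in column $q+t$. Iterating \eqref{tele} therefore gives, for $p<q$,
$$x_{p,\geq q}=\sum_{t=0}^{N-q}(S_{p+t,q+t}-S_{p+t+1,q+t}).$$
In terms of the tableau $S$ this reads
\begin{equation}\label{count}
\begin{split}x_{p,\geq q}={}&\#\{\text{entries}<u+p\text{ in rows}\geq p\}\\&-\#\{\text{entries}\le u+p\text{ in rows}>p\}.\end{split}
\end{equation}
The operator $\f_k$ acts on $S$ as $\f_l$. If it acts in a row $h>k$, then $x_{k,\geq q}$ increases by one and $x_{k+1,\geq q}$ decreases by one. If $h\le k$, both are unchanged. The other sums \eqref{count} never change. By (T1), the proposition follows once we show
\begin{equation}\label{maxid}\max_{h>k}\Gamma_h(S)=\max_{t\geq q}\gamma_t^k(x).\end{equation}

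Let $g=\nabla^{-1}x$, $\gamma_t=\gamma_t^k(x)$ and $\gamma'_t=\gamma_t^{k+1}(\pr x)$, and put
$$w_t=x_{k+1,\geq t}-x_{k,\geq t}+g_{kt}-g_{k+1,t}.$$
Then $w_N=\gamma_N$, and \eqref{count} shows that $w_q=\Gamma_{k+1}(S)$. For $t<N$ let $c_t=\gamma_t+g_{k,t+1}-g_{k+1,t}$. Equation \eqref{tele} gives $\gamma'_{t+1}=c_t+g_{k+2,t}-g_{k+1,t+1}$. Substituting the definitions of $x_{kt}$ and $x_{k+1,t}$ in terms of $g$, we find
$$w_t=\max(\gamma_t,c_t),\qquad w_{t+1}=\max(\gamma'_{t+1},c_t).$$
Thus $\max(\gamma_t,w_{t+1})=\max(w_t,\gamma'_{t+1})$, and downward induction yields
$$\max_{t\geq q}\gamma_t=\max\bigl(w_q,\max_{t\geq q+1}\gamma'_t\bigr).$$
The triple $(\pr x,k+1,q+1)$ has the same $S$ and $l$ as $(x,k,q)$. So \eqref{maxid} follows by induction on $N-q$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion is part of Theorem~\ref{psi}. Let $\lambda=m\omega_i$. For $k<i$ the columns $\le k+1$ vanish on $P(\lambda)$, so Proposition~\ref{row} describes $\f_k$ completely, and it is Kus's rule. Since $\pr^N=\mathrm{id}$, equation \eqref{mirror} gives $\f_k(x^*)=(\f_{N-k}x)^*$. This settles the case $k>i$.

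Row $i+1$ vanishes on $P(\lambda)$. By Proposition~\ref{row}, $\f_i$ therefore changes only column $i+1$, and the weight shows that it adds $\de_{i,i+1}$. So each of our $i$-arrows is one of Kus's. Both crystals are isomorphic to $B(\lambda)$ and hence have the same number of $i$-arrows. Thus the crystals coincide.

The operator constructed in \cite[Section 6]{Kus13} is $\partial$, transported along the unique isomorphism with tableaux. It therefore equals $\pr$. The statement about $\f_0$ follows from Theorem~\ref{iso} and (T3).
\end{proof}

\section{Tensor products and elementary structures}\label{sec5}
\subsection{Labelings}
We use Kashiwara's tensor product rule. Each factor contributes $\varepsilon_k$ signs $-$ followed by $\varphi_k$ signs $+$, and pairs $+-$ are cancelled. Then $\f_k$ acts at the leftmost remaining $+$, and $\e_k$ at the rightmost remaining $-$.

An element $r\in P(a\omega_1)$ is a multiset of $a$ letters, the letter $q$ standing for $\de_{1q}$. The operator $\f_k$ replaces one $k$ by $k+1$. An element $s\in P(c\omega_n)$ is a multiset of $c$ letters, the letter $p$ standing for $\de_{pN}$. Here $\f_k$ replaces one $k+1$ by $k$.

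Let $\mathcal B\cong B(\lambda)$ be the component of the highest weight element in a tensor product of Kus's crystals. A \emph{labeling} is an injective map $\mathcal B\to P(\lambda)$ which sends $k$-arrows to $k$-moves. A labeling is bijective by Theorem~\ref{psi}, so it is the same thing as an elementary structure. The sum of the tensor factors always sends $k$-arrows to $k$-moves, but it need not be injective.

For $Z\in P(\mu)$ let $\ell(Z)$ be the largest $q$ with $(\nabla^{-1}Z)_{1q}=\mu_1$.

\begin{lem}\label{greedy}
The map $(Z,r)\mapsto Z+r$ is injective on the set of pairs in $P(\mu)\times P(a\omega_1)$ in which all letters of $r$ are at most $\ell(Z)$.
\end{lem}
\begin{proof}
Let $x=Z+r$ and $g=\nabla^{-1}Z$. The rows $\geq2$ of $Z$ and of $g$ are determined by $x$. For $q>\ell(Z)$ we have $x_{1q}=Z_{1q}$. For $q\le\ell(Z)$ we have $g_{1q}=\mu_1$ and $x_{1q}\geq Z_{1q}$. In both cases $g_{1q}=\min(\mu_1,x_{1q}+g^-_{1q})$. This determines the first row of $g$ from right to left.
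\end{proof}

\subsection{The two families}
\begin{prop}\label{two}
Let $j\geq2$ and $a,b\geq1$. The component $\mathcal B$ of $P(b\omega_j)\otimes P(a\omega_1)$ consists of the elements $X\otimes r$ with $\max r\le\ell(X)$, and $X\otimes r\mapsto X+r$ is a labeling.
\end{prop}
\begin{proof}
By Lemma~\ref{greedy} and a comparison of cardinalities, it suffices to show that the described set is stable under the $\f_k$. Let $g=\nabla^{-1}X$. Then $g_{1q}=b$ for $q\le j$. For $q>j$, the entry $g_{1q}$ is the largest sum of $X$ along a path from $(1,q)$ to $(j,N)$.

We first show that $\ell(\f_kX)\geq\ell(X)$. Fix $q>j$. The operator $\f_{q-1}$ adds a unit to column $q$ and does not change the later columns, so it cannot lower $g_{1q}$. If $X=\Psi(T)$ and $u=N-q+1$, then $g_{1q}$ is an entry of level $u$ of $\partial^uT$. For $k\neq q-1$ the operator $\f_k$ acts on $\partial^uT$ as $\f_l$, where $l\equiv k+u\pmod N$. Since $l\neq0,u$, it fixes $g_{1q}$.

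Next we show that $\ell(X)=k<N$ implies $\varphi_k(X)>0$. For $k=j$ we have $\varphi_j(X)\geq b-g_{1,j+1}>0$. For $k>j$ take a path from $(1,k)$ with sum $b$, and let it leave column $k$ in row $p$. If its initial part is replaced by column $k+1$ down to row $p$, the sum drops. Hence $\sum_{t\le p}X_{tk}>\sum_{t<p}X_{t,k+1}$, and $\varphi_k(X)>0$.

So the condition $\max r\le\ell(X)$ could only be destroyed by $\f_k$ acting on $r$ when $\max r=\ell(X)=k$. But then $\varphi_k(X)>0=\varepsilon_k(r)$, and $\f_k$ acts on $X$.
\end{proof}

We identify a point of $P(\omega_j)$, through its weight, with a $j$-element subset $X$ of $\{1,\dots,N\}$. The point has one unit in column $q$ for each $q\in X$ with $q>j$, and $\ell(X)=\max X$. The mirror image of Proposition~\ref{two} shows that the highest component of $P(\omega_j)\otimes P(\omega_n)$ is
$$E=\{(X,s)\mid s\geq\min X^c\},$$
and that the sum is injective on $E$.

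\begin{prop}\label{three}
For $1<j<n$ and $a\geq1$ the weight $a\omega_1+\omega_j+\omega_n$ admits a labeling.
\end{prop}
\begin{proof}
Let $\mathcal B\subset E\otimes P(a\omega_1)$. For $z=(X,s,r)$ write $m=\max X$, $Y=X\setminus\{m\}$ and $t=\max r$. We claim that on $\mathcal B$
\begin{equation}\label{cartan}t\le m,\qquad\text{and}\qquad t<m\ \text{ if }s=m.\end{equation}
These conditions are clearly preserved when $\f_k$ acts on $X$. If $t=m$ and $s=m+1$, then $\f_m$ acts on $X$ and not on $s$. Finally, $\f_t$ acts on $r$ only if $\varphi_t(X\otimes s)=0$. This fails when $t=m\neq s$ and when $t+1=m=s$. So \eqref{cartan} is preserved by all $\f_k$.

Call $z$ \emph{shifted} if $s=m$ and $\max Y<t<m$. Put $(\bar X,\bar s)=(Y\cup\{m-1\},m-1)$ if $z$ is shifted, and $(\bar X,\bar s)=(X,s)$ otherwise. Let $Z\in P(\omega_j+\omega_n)$ be the sum of the points $\bar X$ and $\bar s$. We label $z$ by $Z+r$.

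\emph{Arrows are moves.} Only arrows at a shifted element $z$ need checking. For $k=m$ the signs of $X$ and $s$ cancel, and there is no arrow. For $k=m-1$ the $k$-string contains
$$(Y\cup\{m-1\},m,r)\to z\to(Y\cup\{m\},m-1,r).$$
The outer terms are not shifted. On labels, the first arrow becomes a move of the second factor and the second arrow a move of the first factor.

For all other $k$ the elements $\e_kz$ and $\f_kz$ are zero or shifted, with the same $m$. Indeed, $\max Y<t$ could only be destroyed for $k=\max Y=t-1$, either by $\f_k$ acting on $X$ or by $\e_k$ acting on the only letter $t$ of $r$. In both cases the relevant sign is cancelled. An arrow between two shifted elements is an arrow of $r$ or of $Y\cup\{m-1\}$, and hence a move.

\emph{The labels are distinct.} Fix $r$. By \eqref{cartan}, an unshifted element with $s=m$ has $t\le\max Y$. So different elements give different pairs $(\bar X,\bar s)$. These pairs lie in $E$, with the exception of $(\{1,\dots,j\},j)$, which occurs only for $t=j$. This pair has the same sum as $(\{1,\dots,j-1,N\},N)\in E$, which does not occur for $t=j$. Hence $Z$ and $r$ determine $z$.

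By Lemma~\ref{greedy} it remains to check that $(\nabla^{-1}Z)_{1t}=2$. This is clear for $t\le j$, so let $t>j$. If $\bar X$ contains some $q$ with $t\le q\le n$, take a path from $(1,t)$ to $(n-1,n)$ through its unit in column $q$. Otherwise $z$ is not shifted, $m=N$ and $\max Y<t$. Then $s<N$ by \eqref{cartan}, so column $N$ of $Z$ has sum $2$.
\end{proof}

Together with Kus's crystals and the mirror symmetry, Propositions~\ref{two} and~\ref{three} prove the existence part of Theorem~C.

\section{Obstructions to elementary structures}\label{sec6}
Throughout this section we assume that $P(\lambda)$ carries an elementary structure, and $\e_k,\f_k$ refer to it.

\subsection{Two inner nodes}
\begin{lem}\label{key}
Let $i<j<n$ with $m_i,m_j>0$ and $m_k=0$ for $i<k<j$. Then $\e_j\de_{i,j+1}=0$.
\end{lem}
\begin{proof}
The points supported on the indices $i,\dots,j+2$ form the polytope of $(\lambda_i,\dots,\lambda_{j+2})$. They also form the component of the highest weight element for the colours $i,\dots,j+1$. So we may assume that $i=1$ and $n=j+1$. Write $\lambda=a\omega_1+b\omega_j+c\omega_n$, where $c\geq0$, and put $d=b+c$.

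Let $F_k=\{x\mid\wt_k(x)=0\}$. The path along row $k$ and down column $N$ shows that a point of $F_k$ satisfies
\begin{equation}\label{facet}x_{pk}=0\ \ (p<k),\qquad x_{k,\geq k+1}=\lambda_k,\qquad x_{pN}=0\ \ (p>k).\end{equation}
In the tableau model $F_k$ consists of the tableaux without the letter $k$. The maximal power of $\f_k$ maps $F_{k+1}$ to $F_k$ by replacing every $k$ by $k+1$. The composite $\pi\colon F_N\to F_1$ adds one to each letter. So $\pi$ is injective, and $\f_ju\neq0$ if and only if $\f_n\pi(u)\neq0$.

The weight gives $\varphi_j(\de_{1n})\geq b-1$. Only one move is available at each step, so $u:=\f_j^{\,b-1}\de_{1n}=\de_{1n}+(b-1)\de_{jn}$. We follow $u$ and the point $u'=\de_{1j}+b\de_{jn}$ through the sets $F_k$. Down to $F_2$, their images are forced by \eqref{facet} and the shape of the moves:
$$\begin{array}{l|l|l}
&\text{image of }u&\text{image of }u'\\\hline
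F_n&\de_{1N}+(b-1)\de_{jN}+c\de_{nN}&\de_{1j}+b\de_{jN}+c\de_{nN}\\
F_k,\ 2\le k\le j&\de_{1N}+\de_{kn}+(d-1)\de_{kN}&\de_{1n}+d\de_{kN}
\end{array}$$
In the last step all units at $(2,N)$ must move to $(1,N)$. Hence
$$\pi(u')=(a-1)\de_{12}+\de_{1n}+d\de_{1N},$$
and $\pi(u)$ is either this same point or $a\de_{12}+\de_{2n}+d\de_{1N}$. By injectivity it is the latter.

By \eqref{facet}, the only $n$-move inside $F_1$ is $\de_{1N}-\de_{1n}$, and it cannot be applied to $\pi(u)$. Therefore $\f_ju=0$. This means that $\varphi_j(\de_{1n})=b-1$, and so $\varepsilon_j(\de_{1n})=0$.
\end{proof}

\begin{prop}\label{inner}
At most one of $m_2,\dots,m_{n-1}$ is nonzero.
\end{prop}
\begin{proof}
Otherwise choose $1<i<j<n$ as in Lemma~\ref{key}. A $k$-move can end at $\de_{i,j+1}$ only for $k=i$ or $k=j$. The lemma excludes a $j$-arrow, and its mirror image excludes an $i$-arrow. So $\de_{i,j+1}$ is a second highest weight element, which is impossible.
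\end{proof}

\subsection{Three nodes}
It remains to consider $\lambda=a\omega_1+b\omega_j+c\omega_n$ with $a,b,c\geq1$ and $1<j<n$. Put $M=j+1$ and $K=j+2$. The points of $P(\lambda)$ vanish outside row $1$, column $N$ and the rectangle $p\le j<q$.

We regard the elementary structure as a labeling of
$$\mathcal B\subset P(b\omega_j)\otimes P(c\omega_n)\otimes P(a\omega_1),$$
and we write elements of $\mathcal B$ as triples of points $\tr Xsr$. All identities between triples below are instances of the tensor product rule. A triple is \emph{plain} if its label is $X+s+r$. If $z$ is plain and only one $k$-move leads from its label into $P(\lambda)$, then $\f_kz$ is plain. We call such a step \emph{forced}. Since $\lambda^*$ has the same form as $\lambda$, with $a$ and $c$ exchanged, every statement about the labels of $\f_{k_1}\cdots\f_{k_t}\tr000$ comes with its mirror image.

By Lemma~\ref{key} the label $\de_{1M}$ is killed by all $\e_k$ with $k\geq2$. So it is the $\f_1$-image of the only element of weight $\lambda-\alpha_2-\dots-\alpha_j$, and it is not $\f_j\de_{1j}$. Hence the first two of the triples
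\begin{equation}\label{base}\tr{\de_{1M}}00,\quad\tr{\de_{jM}}0{\de_{1j}},\quad\tr{\de_{jN}}00,\quad\tr{\de_{jM}}{\de_{MN}}0\end{equation}
are plain. The last two are plain by symmetry.

\begin{prop}\label{bone}
We have $b=1$.
\end{prop}
\begin{proof}
Suppose that $b\geq2$. Put $i=j-1$ and
$$\sw A=\de_{jM},\quad\sw B=\de_{iM},\quad\sw C=\de_{jK},\quad\sw D=\de_{iK},\quad\sw r=\de_{1j}-\de_{1i},\quad\sw s=\de_{MN}-\de_{KN}.$$
A word $w$ in these letters denotes the point $\de_{1i}+\de_{KN}$ plus the sum of its letters. We write $[w]$ for the triple obtained from $\tr0{\de_{KN}}{\de_{1i}}$ by adding $\sw A,\sw B,\sw C,\sw D$ to the first factor, $\sw s$ to the second and $\sw r$ to the third.

An $i$-move replaces $\sw A$ by $\sw B$, replaces $\sw C$ by $\sw D$, or adds $\sw r$. The $i$-signature of $[w]$ is
$$-^{\sw B}+^{\sw A}-^{\sw D}+^{\sw C}-^{\sw r},$$
followed by signs $+$, of which there is at least one if $\sw r$ is absent. The rules for the colour $M$ arise by exchanging $\sw B\leftrightarrow\sw C$ and $\sw r\leftrightarrow\sw s$, which is the mirror symmetry. If $w$ has at most one letter among $\sw A,\sw B,\sw C$, then $\f_j[w]=[\sw Aw]$. This step is forced when $\sw r$ and $\sw s$ are absent. We show in turn that certain elements and their mirror images are plain.
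\begin{enumerate}
\item $\el A$ is the only element of its weight, and $\el{Ar}$ arises from \eqref{base} by forced steps. So both are plain, and hence so is $\el B=\f_i\el A$.
\item The label of $\el D=\f_i\el C=\f_M\el B$ lies in $\{\sw D,\sw{Cr}\}\cap\{\sw D,\sw{Bs}\}$, so $\el D$ is plain. Then $\el{Br}$, $\el{AB}$ and $\el{AD}$ are plain by forced steps.
\item $\el{AAr}=\f_j\el{Ar}$ is plain. The only other possible label is $\de_{1M}+\de_{jM}+\de_{KN}$. This is the $\f_j$-image of the label $\de_{1M}+\de_{KN}$, which has $\varphi_j\geq b-1>0$ and admits only one $j$-move.
\item The label of $\el{ABr}=\f_i\el{AAr}=\f_j\el{Br}$ is $\sw{ABr}$ or $\sw{AArr}$, and it has $x_{iM}\geq1$. So $\el{ABr}$ is plain, and hence so is $\el{BB}=\f_i\el{AB}$.
\item The label of $\el{BD}=\f_M\el{BB}=\f_i^2\el{AC}$ is $\sw{BD}$ or $\sw{BBs}$, and it has $x_{MN}=0$. So $\el{BD}$ is plain, and hence so is $\el{ADr}=\f_i\el{AD}$.
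\item The label of $\el{ADrs}=\f_M\el{ADr}=\f_i\el{ADs}$ lies in $\{\sw{ADrs},\sw{CDr}\}\cap\{\sw{ADrs},\sw{BDs}\}$, so $\el{ADrs}$ is plain.
\end{enumerate}
Now consider $\el{CDr}=\f_M^2\el{ABr}$. We have $\f_j\el{CDr}=\f_M\f_j\el{ADr}$, and $j$-moves do not change $x_{iK}$. So the label of $\el{CDr}$ has $x_{iK}\geq1$. It is therefore $\sw{CDr}$ or $\sw{ADrs}$, and by (6) it is $\sw{CDr}$. Since $\el{CDr}=\f_M\f_i\el{ACr}$, the label of $\el{ACr}$ has $x_{MN}=0$. As $\el{ACr}=\f_M\el{AAr}$, this element is plain.

For $M<q\le N$ let $z_q=\tr{\de_{jq}}{\de_{qN}}{\de_{1j}}$. Then $z_K=\el{Cr}$ and $\f_jz_K=\el{ACr}$. We have $z_q=\f_{q-1}\tr{\de_{j,q-1}}{\de_{qN}}{\de_{1j}}$, and the latter triple is plain by forced steps from \eqref{base}. So either $z_q$ is plain, or its label is $\de_{1j}+\de_{j,q-1}+\de_{q-1,N}$.

If $M<n$, no $j$-move leads from $\sw{Ars}$ to $\sw{ACr}$. Then $z_K$ is plain, and by induction so is $z_N$. If $M=n$, we already know that $\f_jz_N$ is plain. In both cases the label of $\f_j^bz_N$ has $x_{jN}=1$ and is supported on $(1,j)$, $(1,M)$, $(j,M)$ and $(j,N)$. On the other hand
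$$\f_j^bz_N=\f_n\cdots\f_M\f_j^{\,b+1}\tr00{\de_{1j}}.$$
Because $x_{jM}\le b$, this label has $x_{1j}=0$. Hence it is
$$\de_{1M}+(b-1)\de_{jM}+\de_{jN}.$$
This expression is unchanged by the mirror symmetry. Since $z_N=\f_n\cdots\f_1\tr000$, the same point is also the label of $\f_j^b\f_1\cdots\f_n\tr000$. But $\f_1\cdots\f_n\tr000=\tr{\de_{1M}}{\de_{MN}}0\neq z_N$, a contradiction.
\end{proof}

\begin{prop}\label{last}
If $b=1$ and $c\geq2$, then $\e_j(\de_{1M}+\de_{MN})\neq0$.
\end{prop}
\begin{proof}
Let $y=\de_{1M}+\de_{MN}$ and suppose that $\e_jy=0$. Put
$$G=\f_1\cdots\f_{j-1},\qquad H=\f_{n-1}\cdots\f_j,\qquad H_2=\f_{n-1}^2\cdots\f_j^2.$$

\emph{Step 1: if $\tr Xs0$ has $\wt_1=\lambda_1-1$, then its label has $x_{12}=0$.}
An arrow into $y$ has colour $1$, $j$ or $M$. An $M$-arrow would start at the label of $\tr{\de_{1M}}{\de_{KN}}0$, which is plain by forced steps from \eqref{base}. The $\f_M$-image of this triple is $G\f_M\tr{\de_{jM}}{\de_{KN}}0$. Here $\f_M\tr{\de_{jM}}{\de_{KN}}0$ is plain, because the other move ends at the label of the last triple in \eqref{base}. So the image has $x_{MN}=0$ and is not $y$. Thus $\e_ky=0$ for all $k\geq2$.

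By the branching rule, the elements with $\wt_1=\lambda_1-1$ form three components for the colours $2,\dots,n$. Their highest elements must have the labels $\de_{12}$, $\de_{1M}$ and $y$. Every triple in the first component has $r\neq0$. On the other two components $x_{12}=0$, since $x_{12}$ never increases under $k$-moves with $k\geq2$.

\emph{Step 2.} By \eqref{base} and forced steps, $H_2\tr00{\de_{1j}}=\tr{\de_{jn}}0{\de_{1n}}$ is plain. Applying $\f_n^2$ gives $\xi=\tr{\de_{jN}}{\de_{nN}}{\de_{1n}}$. Its label is one of
\begin{equation}\label{four}
\begin{gathered}\de_{1N}+\de_{jN},\qquad\de_{1N}+\de_{jn}+\de_{nN},\qquad\de_{1n}+\de_{jN}+\de_{nN},\\\de_{1n}+\de_{jn}+2\de_{nN}.\end{gathered}
\end{equation}
We show that the first three are the labels of other elements.

Since $c\geq2$, both $2\de_{jN}$ and $\de_{jn}+\de_{jN}+\de_{nN}$ lie in $P(\lambda)$. By their weight they label triples $\tr{\de_{jq}}s0$. (The first factor is not zero, because the first application of $\f_j$ always acts on it.) The operator $G$ sends such a triple to $\tr{\de_{1q}}s0$. By Step 1, $G$ moves one unit of the label from row $j$ to row $1$. This gives two elements with labels in the first line of \eqref{four}.

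Next, $\tr{\de_{1N}}00=\f_n\cdots\f_M\tr{\de_{1M}}00=G\tr{\de_{jN}}00$ is plain. Indeed, the first expression leaves only the alternative $\de_{1n}+\de_{nN}$, and the second shows that $x_{nN}=0$. By forced steps $H\tr{\de_{1N}}00$ has the label $\de_{1N}+\de_{jn}$. Its $\f_n$-image $\tr{\de_{1N}+\de_{jn}}{\de_{nN}}0$ is a third element with a label in the first line of \eqref{four}.

These three triples are distinct and differ from $\xi$. So the label of $\xi$ is $\de_{1n}+\de_{jn}+2\de_{nN}$.

\emph{Step 3.} The operator $G$ preserves $x_{nN}$ and the sum of column $N$. So the label of $G\xi$ has $x_{1N}=0$, and the same is true for $HG\xi$. However,
$$HG\xi=\tr{\de_{1N}+\de_{jn}}{\de_{nN}}{\de_{1n}}=\f_nH_2\f_{j-1}\cdots\f_1\tr{\de_{1N}}00,$$
and $x_{1N}$ never decreases along arrows. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
Existence was shown in Section~\ref{sec5}. Conversely, assume that an elementary structure exists. By Proposition~\ref{inner}, $\lambda=a\omega_1+b\omega_j+c\omega_n$. If it is not in the first family of the theorem or its mirror image, then $a,b,c\geq1$ and $1<j<n$. Proposition~\ref{bone} gives $b=1$.

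Suppose that $a,c\geq2$. By Proposition~\ref{last} and its mirror image, both $\de_{1M}+\de_{MN}$ and $\de_{1j}+\de_{jN}$ are ends of $j$-arrows. These arrows start at points of the same weight, and $\de_{1j}+\de_{MN}$ is the only point of that weight. This is impossible. Hence $a=1$ or $c=1$.
\end{proof}

We close with the smallest non-rectangular instance of Theorems A and B.

\begin{ex}
Let $n=2$ and $\lambda=\omega_1+\omega_2$, and write a point as $x_{12}x_{13}x_{23}$. The cycles of $\pr$ are
$$(000,\,110,\,011),\qquad(100,\,020,\,001),\qquad(010,\,101).$$
For instance $\f_1(001)=\pr\f_0(020)=\pr(010)=101$. The whole crystal graph is the union of the two chains
$$000\xrightarrow{1}100\xrightarrow{2}010\xrightarrow{2}011\xrightarrow{1}020,\qquad000\xrightarrow{2}001\xrightarrow{1}101\xrightarrow{1}110\xrightarrow{2}020.$$
\end{ex}

\end{document}
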